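\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Hs}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\noindent{\bf Proof.\quad}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\smallskip\noindent{\it Step} #1.}

\begin{document}
\title{Boundary discontinuity of stationary biharmonic maps}
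\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n\ge5$ and every bounded, smooth domain $\Omega\subset\R^n$, we construct a compact, smooth manifold $N$ without boundary and a biharmonic map $u\in W^{2,2}(\Omega,N)$ which is smooth in $\Omega$, has constant Dirichlet data, and is discontinuous at every point of $\partial\Omega$. Thus the boundary monotonicity inequality assumed by Gong, Lamm and Wang does not follow from stationarity, and their partial regularity theorem fails without it in every dimension and on every domain.
\end{abstract}

\section{Introduction}

This paper settles a question left open by Gong, Lamm and Wang \cite{GLW}: is stationarity enough for partial regularity of biharmonic maps up to the boundary?

Let $n\ge5$, let $\Omega\subset\R^n$ be a bounded, smooth domain, and let $N\subset\R^L$ be a compact, smooth submanifold without boundary. A map $u\in W^{2,2}(\Omega,N)$ is (extrinsically) {\it biharmonic} if it is a weak solution of
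\[
\Delta^2u\perp T_uN,
\]
the Euler--Lagrange equation of $\int_\Omega|\Delta u|^2$. It is {\it stationary} if, in addition,
\begin{equation}\label{var}
\delta(u;X):=\int\Big(2\partial_iX^j\ip{\Delta u}{\partial_{ij}u}+\Delta X^j\ip{\Delta u}{\partial_ju}-\frac12|\Delta u|^2\dv X\Big)
\end{equation}
vanishes for all $X\in C_c^\infty(\Omega,\R^n)$. For a smooth map $u$, integration by parts gives
\begin{equation}\label{Q}
\delta(u;X)=\int Q(u)\cdot X,\qquad Q(u):=\ip{\Delta^2u}{\nabla u}\in\R^n .
\end{equation}
Hence a biharmonic map that is smooth in $\Omega$ is stationary.

By Chang--Wang--Yang \cite{CWY}, Wang \cite{W} and Struwe \cite{S}, the interior singular set of a stationary biharmonic map is $H^{n-4}$-null. The main theorem of \cite{GLW} extends this to $\overline\Omega$ for smooth Dirichlet data, provided that $u$ also satisfies a boundary monotonicity inequality. Remark 1.3 of that paper leaves open whether the inequality follows from stationarity. Altuntas \cite{A} later derived such an inequality at a flat boundary for {\it variationally} biharmonic maps, which are also critical for variations that reach the boundary. Full boundary regularity was obtained by Mazowiecka \cite{M} for minimizers satisfying the inequality, and by Altuntas--Scheven \cite{AS} for variationally biharmonic maps into targets without biharmonic spheres and half-spheres. All these results assume more than stationarity.

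Our main theorem shows that an additional assumption is unavoidable.

\begin{theorem}\label{main}
Let $n\ge5$, let $\Omega\subset\R^n$ be any bounded, smooth domain, and let $\Gamma\subset\partial\Omega$ be nonempty and relatively open. There exist a compact, connected, smooth submanifold $N\subset\R^L$ without boundary, a point $q\in N$, and a map $u\in W^{2,2}(\Omega,N)$ such that
\begin{itemize}
\item[(i)] $u$ is smooth and biharmonic in $\Omega$, hence stationary;
\item[(ii)] $u-q\in W_0^{2,2}(\Omega,\R^L)$;
\item[(iii)] $u\in C^\infty(\overline\Omega\setminus\overline\Gamma,N)$, and for some $c>0$ the oscillation of $u$ on $\Omega\cap B_r(x)$ is at least $c$ for all $x\in\overline\Gamma$ and $r>0$.
\end{itemize}
In particular, for $\Gamma=\partial\Omega$ the singular set of $u$ is the whole boundary.
\end{theorem}

\begin{corollary}
On every bounded, smooth domain of dimension $n\ge5$, stationarity implies neither the boundary monotonicity inequality of \cite{GLW} nor an $\epsilon$-regularity theorem at the boundary, even for constant data.
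\end{corollary}

Indeed, $H^{n-4}(\overline\Gamma)>0$, so the first assertion follows from \cite[Theorem 1.2]{GLW}. For the second, $|\nabla^2u|^2+|\nabla u|^4$ is integrable. Therefore $r^{4-n}\int_{\Omega\cap B_r(x)}(|\nabla^2u|^2+|\nabla u|^4)\to0$ at $H^{n-4}$-a.e.\ $x\in\Gamma$, although $u$ is discontinuous there.

\begin{remark}
No convexity is required, so $\Gamma$ may be flat or concave. The target is diffeomorphic to $\Sp^l\times(\Sp^5)^M$ and depends on $\Omega$ and $\Gamma$. We do not decide the question for round spheres or for real analytic targets.
\end{remark}

Several earlier examples concern harmonic maps. Poon \cite{P} found maps $B^3\to\Sp^2$ with one prescribed singular point, which may lie on the boundary. Rivi\`ere \cite{R} constructed everywhere discontinuous weakly harmonic maps, and Ziener \cite{Z} constructed nonconstant ones with constant trace. The closest construction is that of Jiang--Li--Yu \cite{JLY}, who prescribe interior singular sets of stationary harmonic maps. They use a bubble whose scale vanishes to infinite order, and remove the resulting smooth error by a deformation of the target that is linear in the sphere variable. Both devices appear below.

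The new difficulty is that a singularity must be held in place at a boundary which looks flat at small scales. Bubbles concentrated along a minimal $(n-4)$-manifold that ends on $\partial\Omega$ pull toward the boundary, while a solution of the linear Dirichlet problem is pushed away from it. We prove a Liouville theorem which shows that these forces generate a dense convex cone, and then balance them exactly by the implicit function theorem. This combination of convexity and perturbation is modelled on Nash \cite{N}. A balanced configuration has arbitrarily small energy after rescaling, so we can place copies of it densely along $\Gamma$.

In \S2 we construct the concentrated bubbles. In \S3 we prove the balancing lemmas. In \S4 we assemble the map and the target.

We write $a\lesssim b$ for $a\le Cb$. Note that $Q$ is additive over the components of a map. For a map $v$ into the unit sphere $\Sp^5$ we put $\tau(v)=\Delta^2v-\ip{\Delta^2v}{v}v$, so that $Q(v)=\ip{\tau(v)}{\nabla v}$. We fix $d\in C^\infty(\R^n)$ which is positive in $\Omega$, negative off $\overline\Omega$, and equal to the signed distance near $\partial\Omega$. Finally, $\cF$ is the Fr\'echet space of scalar or vector functions $f$ on $\Omega$ such that $e^{1/d}f$, extended by zero, is smooth on $\R^n$. Its norms are $\|f\|_j=\|e^{1/d}f\|_{C^j}$.

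\section{Construction of bubbles along a minimal submanifold}

Regard $\Sp^4$ as $\Sp^5\cap(\R^5\times\{0\})$, and set
\[
p=e_5,\qquad U(\xi)=\frac{(2\xi,|\xi|^2-1)}{1+|\xi|^2}\in\Sp^4,\qquad \xi\in\R^4 .
\]
The map $U$ transforms $\int_{\R^4}|\Delta f|^2$ into the quadratic form of the Paneitz operator $P=\Delta^2-2\Delta$ of $\Sp^4$ \cite{Pa}. The eigenvalue of $P$ on spherical harmonics of degree $j$ is $j(j+1)(j+2)(j+3)$. In particular $\Delta^2U=384(1+|\xi|^2)^{-4}U$, so $\tau(U)=0$. On $\R^5$-valued fields $\varphi\perp U$, the linearization of $\tau$ at $U$ is
\[
J\varphi=\Delta^2\varphi-\ip{\Delta^2\varphi}{U}U-384(1+|\xi|^2)^{-4}\varphi .
\]
Let $\Lambda^a$ be the space of smooth $f$ on $\R^4$ such that, for some $b<a$ and all $j$, we have $|\nabla^jf|\le C_j(1+|\xi|)^{b-j}$.

\begin{lemma}\label{jacobi}
Let $m\ge2$ be an integer, and let $g\in\Lambda^{m-9/2}$ satisfy $g\perp U$. If $m=2$, assume also that $\int\ip g{\partial_iU}=0$ for $1\le i\le4$. Then $J\varphi=g$ has a solution $\varphi\in\Lambda^{m-1/2}$ with $\varphi\perp U$.
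\end{lemma}

\pf The operator $J$ is elliptic and formally self-adjoint. In a frame of $T\Sp^4$ that is smooth near $p$, it is asymptotic to $\Delta^2$, whose indicial roots on $\R^4$ are integers. Let $L^2_b=L^2((1+|\xi|)^{-2b-4}d\xi)$. For $b\notin\mathbb Z$, the Fredholm theorem of Lockhart--McOwen \cite{LM} says that $J\varphi=g\in L^2_{b-4}$ has a solution in $L^2_b$ if $g$ is orthogonal to every $Z\in L^2_{-b}$ with $JZ=0$. Take $b\in(m-1,m-\frac12)$ close to $m-\frac12$. Interior estimates on dyadic annuli then give $\varphi\in\Lambda^{m-1/2}$ and $|\nabla^jZ|\lesssim(1+|\xi|)^{-b-j}$. It remains to identify $Z$.

Since $b>1$, $Z$ defines a $W^{2,2}$ tangent field on $\Sp^4$ with $\int\ip{(P-24)Z}{Z}=0$. For $a\in\R^5$, the conformal field $Z_a(x)=a-\ip axx$ has mean $\frac45a$, and $(P-24)Z_a=-96\ip axx$ is normal to $\Sp^4$. Subtracting some $Z_a$, we obtain a tangent field of mean zero on which the quadratic form still vanishes. The eigenvalues of $P$ force this field to be linear, hence Killing. Thus $Z$ is conformal, that is, $Z=Y\cdot\nabla U$ for a polynomial field $Y$ on $\R^4$. Since $|Z|=2|Y|/(1+|\xi|^2)$, the field $Y$ is constant if $b>1$ and zero if $b>2$. \qed

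Put $k=n-4$. Let $\gamma>0$ solve $\gamma\gamma''=(k-1)(1+\gamma'^2)$ on a short interval $[-\ell,\ell]$, with $\gamma(0)=1$ and $\gamma'(0)=0$. Then
\[
\Sigma=\big\{(\gamma(t)\vartheta,0,t)\in\R^k\times\R^3\times\R:\ \vartheta\in\Sp^{k-1},\ |t|\le\ell\big\}
\]
is minimal. It is a piece of a catenoid if $k\ge2$, and a pair of segments if $k=1$. We call $\{t=\ell\}$ its top and $\{t=-\ell\}$ its bottom. Let $\nu$ be its unit normal in $\R^k\times\{0\}\times\R$. We use the coordinates
\[
x=y+z_1\nu(y)+(0,z_2,z_3,z_4,0),\qquad y\in\Sigma,\quad |z|\le2s_0,
\]
with $s_0<\min\{\frac14,\frac\ell{20}\}$ small. In these coordinates
\begin{equation}\label{fermi}
\Delta=\Delta_z+\mathsf h(y,z_1)\partial_{z_1}+\Delta_{\Sigma_{z_1}},\qquad \mathsf h(y,0)=0,
\end{equation}
where $\Sigma_{z_1}$ is the parallel hypersurface.

Call $s\in C^\infty(\Sigma)$ {\it admissible} if $s<s_0$, $s>0$ on $\{t\ge\frac34\ell\}$, and $s\le0$ near the bottom. Set
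\[
D_s=\{(y,z):s(y)>0,\ |z|\le s(y)\},\qquad \lambda=e^{-1/s}.
\]
Fix an admissible $s_*\ge0$ with $\{s_*>0\}=\{t>\ell/2\}$, and let $K_*=\overline{D_{s_*}}$.

\begin{proposition}\label{sheet}
To each admissible $s$ one can assign a map $v[s]:\R^n\to\Sp^5$ which equals $p$ off the interior of $D_s$, is smooth off the relative boundary of $\{s>0\}$ in $\Sigma$, and has the following properties.
\begin{itemize}
\item[(i)] $v[s]-p\in W^{2,2}(\R^n)$, and $\ip{v[s](y,0)}p<0$ if $s(y)>0$ and $t\le\frac34\ell$.
\item[(ii)] $|\nabla^j\tau(v[s])|+|\nabla^jQ(v[s])|\le C_j\lambda^{1/8}$ on $D_s$ for all $j$. Thus $\tau(v[s])$ and $Q(v[s])$ extend by zero to smooth functions on $\R^n$.
\item[(iii)] The constants $C_j$ and the norm in (i) are locally bounded in $s$. The extensions in (ii) depend continuously on $s$. Both statements refer to the $C^\infty$ topologies.
\item[(iv)] $\int_{\R^n}Q(v[s_*])=-c_0e_n$ with $c_0>0$.
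\end{itemize}
\end{proposition}

\pf \step1 {\it A formal solution.} For $m\in\mathbb Z$, let $\cP^m$ consist of the finite sums of expressions
\[
c(y)\lambda^mf(z/\lambda),\qquad f\in\Lambda^{m-1/2},
\]
where $c$ is a polynomial in the derivatives of $1/s$ with coefficients in $C^\infty(\Sigma)$. In this step $\lambda$ and these derivatives are treated as independent variables. We have $\cP^m\cP^{m'}\subset\cP^{m+m'}$ and $U(z/\lambda)-p\in\cP^0$. A $y$-derivative preserves the degree $m$, a $z$-derivative lowers it by one, and multiplication by $z_i$ raises it by one. Expanding (\ref{fermi}) in $z_1$ gives
\[
\Delta=\Delta_z+L_0+L_1+\cdots,\qquad L_j\cP^m\subset\cP^{m+j}.
\]
There is no term of degree $-1$ because $\Sigma$ is minimal. The operator $L_0=\partial_{z_1}\mathsf h(y,0)z_1\partial_{z_1}+\Delta_\Sigma$ commutes with $z\mapsto-z$.

We seek $\varphi=\sum_{m\ge2}\varphi_m$, with $\varphi_m\in\cP^m$ and $\varphi_m\perp U(z/\lambda)$, such that the $\Sp^4$-valued map
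\begin{equation}\label{ansatz}
\tilde v=\frac{U(z/\lambda)+\varphi}{\sqrt{1+|\varphi|^2}}
\end{equation}
satisfies $\tau(\tilde v)=0$ formally. Suppose that $\varphi_2,\dots,\varphi_{m-1}$ make all terms of $\tau(\tilde v)$ of degree less than $m-4$ vanish. For $m=2$ this holds with $\varphi=0$. The term $g$ of degree $m-4$ is orthogonal to $U$, since $\tau(\tilde v)\perp\tilde v$. Adding $c\lambda^mf(z/\lambda)$ to $\varphi$ changes $g$ by $c\lambda^{m-4}(Jf)(z/\lambda)$ and leaves the lower degrees unchanged. So Lemma \ref{jacobi}, applied to each summand of $g$, yields $\varphi_m$.

For $m=2$ we must check the orthogonality condition. Let $\Theta={\rm diag}(-1,-1,-1,-1,1)$. Then $U(-\xi)=\Theta U(\xi)$, and by the symmetry of $L_0$ the summands of $g$ may be taken with this same parity. The fields $\partial_iU$ have the opposite parity, so the integrals vanish.

\step2 {\it Summation.} Let $R=(\lambda^2+|z|^2)^{1/2}\le1$. For a function on $D_s$, write $f\in\cO^a$ if
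\[
|\nabla^jf|\le C_j(\lambda/R)^{1/4}R^{a-j}\qquad\text{for all }j .
\]
Then $\cO^a\cO^b\subset\cO^{a+b}$ and $\nabla\cO^a\subset\cO^{a-1}$. The class $\cO^0$ is preserved by smooth functions that vanish at $0$. Each $y$-derivative of an element of $\cP^m$ costs a power of $1/s$, and $s^{-C}\lambda^{1/4}$ is bounded for every $C$. Hence $\cP^m\subset\cO^{m-1}$. Since $U-p$ decays like $|\xi|^{-1}$, the same computation gives $U(z/\lambda)-p\in\cO^0$. Each constant here depends on finitely many derivatives of $s$.

Fix a smooth $\chi$ with $\chi=1$ on $(-\infty,\frac12]$ and $\chi=0$ on $[1,\infty)$. We have $|\nabla^j\chi(R/\epsilon)|\le C_jR^{-j}$ uniformly in $\epsilon$. So we can choose $\epsilon_m\in(0,2^{-m})$, depending continuously on $s$, such that the constants $C_0,\dots,C_m$ of $\chi(R/\epsilon_m)\varphi_m$ in $\cO^{m-2}$ are at most $2^{-m}$. Now define
\[
\varphi=\sum_{m\ge2}\chi(R/\epsilon_m)\varphi_m ,
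\]
and define $\tilde v$ by (\ref{ansatz}). The sum is locally finite on $D_s$. We have $\varphi\in\cO^1$ and $\varphi-(\varphi_2+\dots+\varphi_m)\in\cO^{m-1}$. Taylor's formula, applied to (\ref{fermi}) and (\ref{ansatz}), and Step 1 give $\tau(\tilde v)\in\cO^{m-5}$ for every $m$.

\step3 {\it Cutting off.} Let $\kappa:\Sp^5\setminus\{e_6\}\to\R^5$ be a diffeomorphism with $\kappa(p)=0$. Let $\beta\in C^\infty(\Sigma)$ vanish near the top and equal $1$ for $t\le\frac34\ell$. Define
\[
v[s]=\kappa^{-1}\big(\beta(y)\chi(|z|/s)\,\kappa(\tilde v)\big)\quad\text{on }D_s,
\]
and $v[s]=p$ elsewhere. Then $v[s]-p\in\cO^0$. In particular, for fixed $y$,
\[
\int|\nabla^2v[s]|^2\,dz\lesssim\int_{\R^4}\lambda^{1/2}R^{-9/2}\,dz\lesssim1 ,
\]
and the same bound holds for the first derivatives. The singular set of $v[s]$ is closed and $H^{n-1}$-null, so $v[s]-p\in W^{2,2}(\R^n)$. Since $U(0)=-p$ and $\varphi\perp U$, (i) follows.

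Where $\beta=1$ and $|z|\le s/2$, estimate (ii) follows from Step 2. Where $|z|\ge s/2$, we have $R\ge s/2$, so all derivatives of $v[s]-p$ are bounded by $Cs^{-C}\lambda^{1/4}\lesssim\lambda^{1/8}$. Where $\beta\ne1$, the scale $\lambda$ is bounded below. This proves (ii) and the local bounds in (iii).

If $s_i\to s$, then $\tau(v[s_i])$ and $Q(v[s_i])$ converge pointwise. Over $\{s>0\}$ this holds by construction, and elsewhere it follows from (ii). The uniform bounds improve this to $C^\infty$ convergence, which proves (iii).

\step4 {\it The total force.} Take $s=s_*+\epsilon\beta_1$, where $\beta_1\ge0$ equals $1$ for $t\ge0$ and vanishes near the bottom. Let $X=\psi(x^n)a$, where $a\in\R^n$, $\psi=0$ for $x^n\le\ell/10$, and $\psi=1$ for $x^n\ge\ell/5$. The map $v[s]$ is smooth on $\supp X$. By (iii) and (\ref{Q}),
\[
a\cdot\int Q(v[s_*])=\lim_{\epsilon\to0}\delta(v[s];X).
\]
On $D_s\cap\supp\nabla X$, the scale $\lambda=e^{-1/\epsilon}$ is constant. There the bounds $\varphi\in\cO^1$ and $v[s]-p\in\cO^0$ show that $\nabla^2(v[s]-U(z/\lambda))$ and $\nabla v[s]$ tend to zero in $L^2$. Put $E_0=\int_{\R^4}|\Delta U|^2$. By symmetry, $\int\ip{\Delta U}{\partial_{ij}U}=\frac14E_0\delta_{ij}$. Hence (\ref{var}) converges to
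\[
-\frac{E_0}2\int_\Sigma\dv_\Sigma X=-\frac{E_0}2\,a\cdot\int_{\rm top}\mathbf n ,
\]
where $\mathbf n$ is the outward conormal. The last integral is a positive multiple of $e_n$. \qed

A {\it tether} of a domain $D$ is an orientation-preserving similarity $T$ of $\R^n$ that maps $K_*$ into $D$ and the bottom of $\Sigma$ into $\R^n\setminus\overline D$. This is an open condition on $T$, and the identity is a tether of $\Hs=\{x^n>0\}$. We put
\[
\tau_T=\tau(v[s_*]\circ T^{-1}),\qquad F_T=Q(v[s_*]\circ T^{-1}).
\]
Both are smooth and supported in $T(K_*)$. The map $v[s_*]\circ T^{-1}$ is singular inside $D$. The next lemma moves its singularities to the boundary.

\begin{lemma}\label{thick}
Let $T$ be a tether of $\Omega$ with ratio $\rho$, and let $E_T=T(\Sigma)\cap\partial\Omega$. For small $\epsilon>0$ put
\[
s=s_*+\epsilon\,d\circ T,\qquad v_{T,\epsilon}=v[s]\circ T^{-1},\qquad K_{T,\epsilon}=T(\overline{D_s}).
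\]
\begin{itemize}
\item[(i)] $K_{T,\epsilon}\subset\Omega\cup E_T$, and $v_{T,\epsilon}$ is smooth off $E_T$. Moreover $v_{T,\epsilon}-p\in W^{2,2}_0(\Omega)$ and $\int|\nabla^2v_{T,\epsilon}|^2\le C\rho^{n-4}$, with $C$ independent of $T$.
\item[(ii)] Some point of $E_T$ has the property that, in each of its neighborhoods, the oscillation of $v_{T,\epsilon}$ on $K_{T,\epsilon}\cap\Omega$ is at least $1$.
\item[(iii)] As $\epsilon\to0$, $\tau(v_{T,\epsilon})\to\tau_T$ and $Q(v_{T,\epsilon})\to F_T$ in $\cF$.
\end{itemize}
\end{lemma}

\pf The function $s$ is admissible, $\{s>0\}=\Sigma\cap T^{-1}(\Omega)$, and $s\to s_*$. The part of $K_{T,\epsilon}$ over $\supp s_*$ is close to $T(K_*)\Subset\Omega$. At any other point $x=T(y,z)$ of $T(D_s)$ we have $|z|\le\epsilon d(Ty)$, so $d(x)\ge\frac12d(Ty)$ for small $\epsilon$. Together with Proposition \ref{sheet}, this gives (i). It also gives $\lambda^{1/8}\le e^{-2/d(x)}$ at such points, so (iii) follows from Proposition \ref{sheet}(ii) and (iii).

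For (ii), follow a meridian of $T(\Sigma)$ from the top until it first reaches $\partial\Omega$. Shortly before that point, $\ip{v_{T,\epsilon}}p<0$ on the meridian, whereas $v_{T,\epsilon}=p$ where $|z|=s(y)$, and $s(y)\to0$. \qed

\section{Balancing lemmas}

For $a\in\partial\Omega$, choose a rotation $A$ such that $Ae_n$ is the inner normal at $a$, and put $\Omega_r=\{x:a+rAx\in\Omega\}$. Let $G_D$ be the Green operator of $\Delta^2$ on $D$ with zero Dirichlet data. We extend solutions by zero, and abbreviate $G=G_\Hs$ and $G_r=G_{\Omega_r}$. We use two known facts about the kernels. The first is Boggio's formula (see \cite{GGS}):
\begin{equation}\label{boggio}
G(x,y)=c_n|x-y|^{4-n}\int_1^{(1+4x^ny^n/|x-y|^2)^{1/2}}(t^2-1)t^{1-n}\,dt,\qquad c_n>0.
\end{equation}
The second is Krasovskii's estimate (see \cite{DS}):
\begin{equation}\label{kras}
|\nabla_x^jG_\Omega(x,y)|\lesssim|x-y|^{4-n-j},\qquad j=0,1 .
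\end{equation}
By scaling, (\ref{kras}) holds for $G_r$ with the same constant.

\begin{lemma}\label{green}
(i) Let $K\subset\Hs$ be compact. As $r\to0$, $G_rf-Gf\to0$ in $L^\infty(\R^n)$ and in $C^\infty_{\rm loc}(\Hs)$, uniformly for $|f|\le1$ supported in $K$.

(ii) Let $D=\Hs$ or $\Omega_r$, let $B\subset D$ be a ball, and let $K\subset D$ be compact. Then there is a vector-valued $f\in C_c^\infty(B)$ such that $G_Df$ is an injective immersion near $K$.
\end{lemma}

\pf (i) Let $r_i\to0$, and let $f_i\to f$ weakly-$*$ in $L^\infty(K)$. By (\ref{kras}), the functions $G_{r_i}f_i$ are uniformly Lipschitz and uniformly $O(|x|^{4-n})$. Also $\int|\nabla^2G_{r_i}f_i|^2=\int f_iG_{r_i}f_i\lesssim1$. So a subsequence converges uniformly to a decaying finite energy solution of $\Delta^2w=f$ in $\Hs$ which vanishes off $\Hs$. By uniqueness, $w=Gf$. Likewise $Gf_i\to Gf$ uniformly. The difference $G_{r_i}f_i-Gf_i$ is biharmonic in $\Hs\cap\Omega_{r_i}$, so its derivatives converge as well.

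(ii) Suppose that $\partial_\xi G_Df(x)=0$ for all $f\in C_c^\infty(B)$, with $\xi\ne0$. Then $\xi\cdot\nabla_xG_D(x,\cdot)$ vanishes on $B\setminus\{x\}$, and by analyticity on $D\setminus\{x\}$. This contradicts its singularity at $x$. In the same way, the functions $G_Df$ separate points. By compactness, finitely many of them give an immersion near $K$, and finitely many more make it injective. \qed

\begin{lemma}\label{killing}
Let $X$ be an $\R^n$-valued distribution on a connected open set $O$.

(i) If $\ip X{Q(\psi)}\ge0$ for all $\psi\in C_c^\infty(O)$, then
\begin{equation}\label{wave}
\dv X\le4\xi^i\xi^j\partial_iX^j\qquad\text{for all unit vectors }\xi .
\end{equation}
If $\ip X{Q(\psi)}=0$ for all such $\psi$, then $X$ is a Killing field.

(ii) A Killing field that annihilates $F_T$ for all rigid motions $T$ near the identity is zero.
\end{lemma}

\pf (i) For $f\in C_c^\infty(O)$ and $\psi_j=j^{-2}f\,(\cos(j\xi\cdot x),\sin(j\xi\cdot x))$, a direct computation gives
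\[
Q(\psi_j)\to\tfrac12\nabla(f^2)-2\partial_\xi(f^2)\,\xi\qquad\text{in }C_c^\infty(O).
\]
This yields (\ref{wave}). In the case of equality, summing over an orthonormal basis gives $(n-4)\dv X=0$. Hence the symmetric gradient of $X$ vanishes.

(ii) Write $X=Sx+b$. Comparing $T$ with its small translates shows that $Sa\perp\int F_T$ for all $a\in\R^n$. By Proposition \ref{sheet}(iv), the vectors $\int F_T$ span $\R^n$. Hence $S=0$, and then $b=0$. \qed

For an open set $O\subset\Hs$, let $\cC(O)$ be the convex cone generated by
\[
Q(Gf),\quad f\in C_c^\infty(O),\qquad\text{and}\qquad F_T,\quad T\text{ a tether of }\Hs\text{ with }T(K_*)\subset O .
\]
It contains $Q(\psi)$ for every $\psi\in C_c^\infty(O)$, since $\psi=G\Delta^2\psi$. Similarly, let $\cC_\Omega$ be generated by the $Q(G_\Omega f)$ with $f\in C_c^\infty(\Omega)$, and by the $F_T$ for tethers $T$ of $\Omega$ with $E_T\subset\Gamma$. Put $O_l=\{|x'|<l,\ 1/l<x^n<l\}$. The following Liouville property is the key point of the paper.

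\begin{lemma}\label{dense}
(i) For large $l$, an $\R^n$-valued Radon measure on $O_l$ that is nonnegative on $\cC(O_l)$ is zero.

(ii) An $\R^n$-valued Radon measure on $\Omega$ that is nonnegative on $\cC_\Omega$ is zero.
\end{lemma}

\pf Fix a ball $B\Subset\Hs$, and put $\|X\|_*=\sup\{\ip X\phi:\phi\in C_c^1(B),\ \|\phi\|_{C^1}\le1\}$.

\smallskip\noindent{\bf Claim 1.} Let $D=\Hs$ or $\Omega_r$, with $B\Subset D$, and let $O'\Subset D$ be open. Let $X$ be a Radon measure near $\overline{B\cup O'}$ which is nonnegative on $Q(G_Df)$ for all $f\in C_c^\infty(B\cup O')$. Then
\begin{equation}\label{apriori}
|X|(O')\le C\|X\|_* .
\end{equation}
For fixed $O'\Subset\Hs$, the constant is uniform for small $r$.

\smallskip
By Lemma \ref{green}, choose $f^0\in C_c^\infty(B)$ such that $w^0=G_Df^0$ is an immersion on $\overline{O'}$. For fixed $O'\Subset\Hs$, one choice works uniformly for small $r$. Given $F\in C_c^\infty(O',\R^n)$ with $|F|\le1$, there is $f\in C_c^\infty(O')$ with $\ip f{\nabla w^0}=F$ and $|f|\lesssim1$. For $0<\delta<1$,
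\[
Q\big(G_D(f^0-\delta f)\big)=-\delta F+\delta^2Q(G_Df)+\ip{f^0}{\nabla G_D(f^0-\delta f)} .
\]
The last term is supported in $B$ and bounded in $C^1$. Hence $\delta\ip XF\le C\delta^2|X|(O')+C\|X\|_*$. Taking the supremum over $F$ and fixing $\delta$ small proves the claim.

Let $\cX$ be the cone of Radon measures on $\Hs$ that are nonnegative on $\cC(\Hs)$. Suppose that (i) fails for arbitrarily large $l$, with measures $X_l\ne0$. By (\ref{apriori}) we can normalize $\|X_l\|_*=1$, and a subsequence converges weakly to some $X\in\cX$. By the Arzel\`a--Ascoli theorem, $\|X\|_*=1$. If (ii) fails, rescale the measure to $\Omega_r$ at a point of $\Gamma$ and normalize it in the same way. Every tether of $\Hs$ is a tether of $\Omega_r$ for small $r$, and $Q(G_rf)\to Q(Gf)$ by Lemma \ref{green}. So we again obtain a nonzero $X\in\cX$. It therefore suffices to prove the following.

\smallskip\noindent{\bf Claim 2.} $\cX=\{0\}$.

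\smallskip
Let $0\ne X\in\cX$. The cone $\cX$ is invariant under horizontal translations and under dilations. Iterating (\ref{apriori}) gives $|X|(K+a)\le C_Ke^{C_1|a|}$ for horizontal $a$ and compact $K\subset\Hs$. With $C_2=C_1+1$, define
\[
Y=\int_{\R^{n-1}}\theta(a)X(\cdot+a)\,da\in\cX,\qquad\theta(a)=e^{-C_2\sqrt{1+|a|^2}} .
\]
If $Y=0$, then $X$ annihilates $\cC(\Hs)$, which contradicts Lemma \ref{killing}. So $Y\ne0$. Since $|\nabla\theta|\le C_2\theta$, we have $C_2Y\pm\partial_iY\in\cX$ for $i<n$.

Let $Y_t$ be $Y(t\,\cdot)$, normalized by $\|Y_t\|_*=1$. Then $C_2tY_t\pm\partial_iY_t\in\cX$. As above, $Y_t$ converges to a nonzero $Y_0\in\cX$ along a sequence $t\to0$. For $i<n$, the distribution $\partial_iY_0$ annihilates $\cC(\Hs)$, so it is zero by Lemma \ref{killing}. For $b=\partial_nY_0$, inequality (\ref{wave}) now reads $b^n\le4\xi^n\,b\cdot\xi$. The choices $\xi=e_1$ and $\xi=e_n$ give $b^n=0$, and the choices $\xi=(e_n\pm e_i)/\sqrt2$ then give $b=0$. So $Y_0$ is a constant vector.

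By Proposition \ref{sheet}(iv), $Y_0\cdot Ae_n\le0$ for all rotations $A$ near the identity. On the other hand, for $0\le f\in C_c^\infty(\Hs)$ with $f\not\equiv0$,
\[
\int Q(Gf)=\frac12\iint f(x)f(y)(\nabla_x+\nabla_y)G(x,y)\,dx\,dy
\]
is a positive multiple of $e_n$, by (\ref{boggio}). Hence $Y_0\cdot e_n\ge0$. These inequalities force $Y_0=0$, a contradiction. \qed

We use Lemma \ref{dense} twice. First we construct a balanced configuration in the half space which is stable under perturbation.

\begin{proposition}\label{cell}
There exist an open set $O\Subset\Hs$, tethers $T_1,\dots,T_M$ of $\Hs$ with $M\ge1$, numbers $t_1,\dots,t_M,c>0$, and functions $\zeta_*,\omega\in C_c^\infty(O)$ and $h_*\in C_c^\infty(O,\R^m)$ with the following properties. Put $\mu=\Delta^2\zeta_*$ and $w_*=G(\mu h_*)$.
\begin{itemize}
\item[(i)] $\omega=1$ near each $T_i(K_*)$, and $\mu$ equals a constant $\mu_0\ne0$ on $\supp\omega$.
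\item[(ii)] The first component of $w_*$ satisfies $w_*^1>-c$ on $\Hs$ and $w_*^1>5c$ on $\overline O$. The map $w_*$ is an injective immersion near the compact set $\{w_*^1\ge c\}$.
\item[(iii)] Let $a\in\partial\Omega$, and let $b_r\to0$ in $C^\infty(\overline O,\R^m)$ as $r\to0$. For small $r$ there are similarities $T_{i,r}\to T_i$ and functions $h_r$, supported in $\supp\zeta_*$, such that $h_r\to h_*$ in $C^\infty$ and
\begin{equation}\label{balance}
\ip{\mu h_r}{\nabla(G_r(\mu h_r)+b_r)}+Q(\zeta_*)+\sum_it_iF_{T_{i,r}}=0 .
\end{equation}
\end{itemize}
\end{proposition}

\pf \step1 {\it A submersion.} Take $O=O_l\supset K_*$ with $l$ large. By Lemma \ref{dense} and the Hahn--Banach theorem, $\cC(O)$ is dense in the space $E=C_0(O,\R^n)$ of continuous fields vanishing on $\partial O$.

Choose a vector-valued $f^0\in C_c^\infty(O)$ whose first component is nonnegative and not zero, and put $w^0=Gf^0$. By (\ref{boggio}), the first component of $w^0$ is positive in $\Hs$ and tends to zero at $\partial\Hs$ and at infinity. Choose $c>0$ so that it exceeds $6c$ on $\overline O$. By Lemma \ref{green}(ii), we may add components so that $w^0$ is an injective immersion near the set where its first component is at least $c/2$.

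For $g\in E$ put $f=f^0+Dw^0g$. The derivative of $g\mapsto Q(Gf)=\ip f{\nabla Gf}\in E$ at $g=0$ is
\[
g\mapsto(Dw^0)^TDw^0g+\ip{f^0}{\nabla G(Dw^0g)} .
\]
This is an isomorphism plus a compact operator, so its range is closed and has finite codimension.

Next consider the fields $Q(Gf)$ with $f\in C_c^\infty(O)$, together with the fields $\frac d{d\epsilon}|_{\epsilon=0}F_{\exp(\epsilon Y)T}$, where $Y$ is a Killing field and $T$ is a tether with $T(K_*)\subset O$. Their linear span is dense in $E$. Indeed, by Lemma \ref{killing}(i) an annihilating measure is a Killing field $X$. Each bracket $[Y,X]$ then annihilates all these $F_T$, so it vanishes by Lemma \ref{killing}(ii). A Killing field commuting with all Killing fields is zero.

We can therefore choose finitely many $f_\alpha\in C_c^\infty(O)$ and tethers $T_i'$, at least one of the latter, such that
\[
\Xi(g,\kappa,\mathcal R)=Q\big(G(f^0+Dw^0g)\big)+\sum_\alpha Q(\kappa_\alpha Gf_\alpha)+\sum_iF_{\mathcal R_iT_i'}
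\]
has surjective derivative at the point $o$ given by $g=0$, $\kappa_\alpha=1$, $\mathcal R_i={\rm id}$. Here the $\mathcal R_i$ are rigid motions. Restrict $\Xi$ to a submanifold through $o$ which is complementary to the finite-dimensional kernel. Then $\Xi$ maps a neighborhood $\mathcal V$ of $o$ diffeomorphically onto a ball of radius $\delta$ about $\Xi(o)$. Take $\mathcal V$ so small that, throughout $\mathcal V$:
\begin{itemize}
\item $w=G(f^0+Dw^0g)$ has the properties in (ii), and $(Dw)^TDw^0$ is invertible on $\overline O$;
\item the $\mathcal R_iT_i'$ are tethers which map $K_*$ into a fixed compact subset of $O$.
\end{itemize}

\step2 {\it Balancing.} By density, choose $F_*\in\cC(O)$ with $\|F_*+\Xi(o)\|<\delta/2$. Write $F_*$ as $Q(Gf_*)$, with $f_*\in C_c^\infty(O)$ vector-valued, plus a positive combination of fields $F_T$. Choose $\omega\in C_c^\infty(O)$ equal to $1$ near the supports of $f^0$, $f_\alpha$ and $f_*$, and near all the images of $K_*$ just mentioned. Let $\zeta_*$ be a small nonzero multiple of $(x^1)^4$, cut off in $O$ outside a neighborhood of $\supp\omega$, such that $\|Q(\zeta_*)\|<\delta/2$. Then
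\begin{equation}\label{Xi}
\Xi+F_*+Q(\zeta_*)=0
\end{equation}
has a solution in $\mathcal V$. Let $f=(f^0+Dw^0g,\kappa_\alpha f_\alpha,f_*)$ be its full source. List all the tethers that occur as $T_1,\dots,T_M$, with coefficients $t_i>0$. Then (\ref{Xi}) reads
\[
\ip f{\nabla Gf}+Q(\zeta_*)+\sum_it_iF_{T_i}=0 .
\]

Replace $Gf$ by $G_rf+b_r$ in this equation. By Lemma \ref{green}(i), this is a perturbation of (\ref{Xi}) that tends to zero in $C^1(\mathcal V,E)$. So it has a solution, with the same $t_i$, which converges to the unperturbed one.

\step3 {\it Regularity.} In either equation, let $w$ denote the first block of $Gf$ or of $G_rf+b_r$. The equation has the form
\[
(Dw)^TDw^0g=-\mu\nabla\zeta_*-F',
\]
where $F'$ is supported in $\{\omega=1\}$ and is as regular as $\nabla Gf$ or $\nabla G_rf$. The Green operators gain derivatives, so bootstrapping shows that $g$ is smooth and that the convergence holds in $C^\infty$. Since $F'=\mu F'/\mu_0$, we have
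\[
g=-\mu\,\big((Dw)^TDw^0\big)^{-1}(\nabla\zeta_*+F'/\mu_0).
\]
The other parts of $f$ are supported where $\mu=\mu_0$. Thus $f=\mu h_*$ and $f=\mu h_r$, respectively, with the asserted properties. \qed

The second application balances an arbitrary force in $\cF$ on the whole of $\Omega$.

\begin{proposition}\label{global}
Let $F\in\cF$ be a vector field. There exist a vector-valued $y\in C^\infty(\overline\Omega)$ with zero Dirichlet data and $\Delta^2y\in\cF$, finitely many maps $v_i=v_{T_i',\epsilon_i}$ with $E_{T_i'}\subset\Gamma$, and numbers $t_i'>0$, such that
\[
Q(y)+\sum_it_i'Q(v_i)=F .
\]
Moreover, the first $n+1$ components of $y$ have the form $\varrho\,(1,W)$, where $\varrho/d^2\in C^\infty(\overline\Omega)$ is positive and $W:\overline\Omega\to\R^n$ is a smooth embedding.
\end{proposition}

\pf Let $E=d^2C_0(\Omega,\R^n)$, with norm $\sup|F|/d^2$. Let $\cC'\subset\cF\subset E$ be the convex cone generated by the $Q(G_\Omega f)$ with $f\in C_c^\infty(\Omega)$, and by the $Q(v_{T,\epsilon})$ with $E_T\subset\Gamma$. By Lemma \ref{thick}(iii), its closure contains $\cC_\Omega$. So $\cC'$ is dense in $E$, by Lemma \ref{dense}(ii) and the Hahn--Banach theorem.

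Let $\mathcal W$ be the space of $w\in C^3(\overline\Omega,\R^{n+1})$ with zero Dirichlet data. By Taylor's formula, $w\mapsto w/d^2$ is bounded from $\mathcal W$ to $C^1(\overline\Omega)$. By the $L^p$ estimates of \cite{ADN}, $G_\Omega:L^p\to\mathcal W$ is compact for $p>n$. So we can choose $f^0\in C_c^\infty(\Omega)$ with $G_\Omega f^0$ as close as we like to $d^2(1,x)$ in $\mathcal W$. Every nearby $w$ has the form $\varrho(1,W)$, with $\varrho/d^2$ and $W$ close to $1$ and $x$ in $C^1(\overline\Omega)$. In particular $W$ is an embedding.

For small $g\in C_0(\Omega,\R^n)$, the implicit function theorem gives a solution $w=w[g]$ of
\[
w=G_\Omega\big(f^0+(-g\cdot W,\,g)\big).
\]
Since $(-g\cdot W,g)\perp(1,W)$, we have
\[
Q(w[g])=\ip{f^0}{\nabla w}+\varrho\,(DW)^Tg\in E .
\]
The derivative of this map at $g=0$ is an isomorphism plus a compact operator. By density, there are $F_1,\dots,F_J\in\cC'$ that span a complement of its range. So the map $(g,\kappa)\mapsto Q(w[g])+\sum\kappa_\alpha F_\alpha$ is a submersion at $g=0$, $\kappa_\alpha=1$, and the image of a small neighborhood of this point has interior. By density again, this image contains $F-F_0$ for some $F_0\in\cC'$. Thus $Q(w[g])+F''=F$ for some small $g$ and some $F''\in\cC'$. Solving for $g$ gives
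\[
g=\varrho^{-1}(DW)^{-T}\big(F-F''-\ip{f^0}{\nabla w}\big).
\]

We have $w\in C^{3,\alpha}(\overline\Omega)$. If $w\in C^{j+3,\alpha}(\overline\Omega)$, then the last formula gives $g\in C^{j,\alpha}(\overline\Omega)$, and the Schauder estimates \cite{ADN} give $w\in C^{j+4,\alpha}(\overline\Omega)$. So $w$ is smooth on $\overline\Omega$, and the same formula shows that $g\in\cF$. Finally, let $y$ consist of $w$ and suitable multiples of the functions $G_\Omega f$ that occur in $F''$. \qed

\section{Proof of Theorem \ref{main}}

The target will be a graph over $\R^l\times(\Sp^5)^M$. We denote the variables there by $(Y,S)$, and $\nabla_{S_i}$ is the tangential gradient. The graph functions come from the following formula.

\begin{lemma}\label{graph}
Let $\eta$, $\sigma=(\sigma_i)$, $\zeta$, $h$ and $b_i$ be smooth functions of $x$, with values in $\R^l$, $(\Sp^5)^M$, $\R$, $\R^l$ and $\R^6$, such that $b_i\perp\sigma_i$. Let $\pi$ be a smooth left inverse of $\eta$, and define
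\begin{equation}\label{V}
V(Y,S)=\zeta(x)-\ip{h(x)}{Y-\eta(x)}-\sum_i\ip{b_i(x)}{S_i},\qquad x=\pi(Y).
\end{equation}
Then at the point $(\eta(x),\sigma(x))$ we have $V=\zeta$, $\nabla_{S_i}V=-b_i$, and
\[
\nabla_YV=-h+(D\pi)^T\Big(\nabla\zeta+\ip h{\nabla\eta}+\sum_i\ip{b_i}{\nabla\sigma_i}\Big).
\]
\end{lemma}

\pf Differentiate (\ref{V}) and use $\ip{\nabla b_i}{\sigma_i}=-\ip{b_i}{\nabla\sigma_i}$. \qed

We now place copies of the configuration of Proposition \ref{cell} densely along $\Gamma$. The numbers $m$, $M$ and $t_i$ are those of that proposition.

\begin{proposition}\label{many}
There are bounded smooth maps $w:\Omega\to\R^{m+1}$, $\zeta:\Omega\to\R$ and $\sigma:\Omega\to(\Sp^5)^M$, and a smooth function $V$ on $\R^{m+1}\times(\Sp^5)^M$ with $V(0,\cdot)=0$, such that:
\begin{itemize}
\item[(i)] $w$, $\zeta$ and $\sigma_i-p$ belong to $W_0^{2,2}(\Omega)$ and are smooth on $\overline\Omega\setminus\overline\Gamma$. The oscillation of $\sigma_1$ is at least $1$ in every neighborhood of every point of $\overline\Gamma$.
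\item[(ii)] $\zeta=V(w,\sigma)$.
\item[(iii)] The functions
\begin{gather*}
\cA=\Delta^2w+\Delta^2\zeta\,\nabla_YV(w,\sigma),\qquad
\cB_i=t_i\tau(\sigma_i)+\Delta^2\zeta\,\nabla_{S_i}V(w,\sigma),\\
F=Q(w)+Q(\zeta)+\sum_it_iQ(\sigma_i),
\end{gather*}
and also $\ip\cA w$, belong to $\cF$.
\end{itemize}
\end{proposition}

\pf Different copies require slightly different graph functions. We keep them apart in the target by rotating each copy through its own angle. Write points of $\R^{m+1}=\mathbb C\times\R^{m-1}$ as $(\rho e^{i\alpha},Y')$, and call $(\bar Y,\alpha)$, with $\bar Y=(\rho,Y')$, their polar coordinates. Put $\alpha_j=2^{-j}$, and define linear isometries
\[
\iota_j:\R^m\to\R^{m+1},\qquad\iota_j(Y^1,Y')=(Y^1e^{i\alpha_j},Y').
\]
Fix cutoff functions $\theta_j(\alpha)$ with disjoint supports in $(0,1)$, such that $\theta_j=1$ near $\alpha_j$.

\step1 {\it The model graph function.} Let $O'=\{w_*^1>2c\}$. Let $\pi_*$ be a smooth left inverse of $w_*|_{O'}$, defined on a tubular neighborhood of $w_*(O')$. Choose $\chi_1\in C_c^\infty(\R^m)$ which equals $1$ near $w_*(\overline O)$ and is supported in the part of this neighborhood where $\rho>4c$.

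If $\bar\eta$ is $C^1$-close to $w_*$ on $\overline{O'}$, then $\pi=(\pi_*\circ\bar\eta)^{-1}\circ\pi_*$ is defined near $\supp\chi_1$. It satisfies $\pi(\bar\eta(x))=x$ whenever $x\in O'$ and $\bar\eta(x)$ is near $\supp\chi_1$. It depends continuously on $\bar\eta$ in $C^\infty$.

Let $V_*(\bar Y,S)$ be $\chi_1(\bar Y)$ times the expression (\ref{V}) formed with $w_*$, $\zeta_*$, $h_*$, $b_i=t_i\tau_{T_i}/\mu_0$ and $\pi_*$. We regard $V_*$ as a function on $\R^{m+1}\times(\Sp^5)^M$ independent of $\alpha$. It is smooth because it vanishes for $\rho\le4c$.

\step2 {\it The copies.} Enumerate as $\mathcal U_1,\mathcal U_2,\dots$ the open balls with rational center and radius that meet $\Gamma$. We construct inductively functions $w_j\in C^\infty(\overline\Omega)$ with zero Dirichlet data, and compact sets $K_j\subset\overline\Omega$ such that $K_j\cap\partial\Omega$ is nowhere dense in $\partial\Omega$. We also choose tolerances $\delta_j>0$ with $\sum\delta_j\le c/2$. Write $w_{<j}=\sum_{l<j}w_l$ and $w_{>j}=\sum_{l>j}w_l$.

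At stage $j$, choose $a_j\in\Gamma$ and a ball $B_j$ about $a_j$, of radius at most $2^{-j}$, such that
\[
\overline{B_j}\subset\mathcal U_j\setminus(K_1\cup\dots\cup K_{j-1}),\qquad
\overline{B_j}\cap\partial\Omega\subset\Gamma,\qquad
|w_{<j}|\le\delta_j\ \text{ on }B_j .
\]
Let $\Phi_j(x)=a_j+rAx$ be the rescaling at $a_j$. Since $w_{<j}(a_j)=0$, Proposition \ref{cell}(iii) applies with $b_r=\iota_j^Tw_{<j}\circ\Phi_j$. For small $r=r_j$, and then small $\epsilon_j$, define
\begin{gather*}
w_j=\iota_jG_r(\mu h_r)\circ\Phi_j^{-1},\qquad\zeta_j=\zeta_*\circ\Phi_j^{-1},\qquad\sigma_{ij}=v_{\Phi_jT_{i,r},\epsilon_j},\\
K_j=\Phi_j(\{w_*^1\ge c\})\cup\bigcup_iK_{\Phi_jT_{i,r},\epsilon_j}.
\end{gather*}
The set $K_j\cap\partial\Omega$ lies in finitely many submanifolds of dimension $n-4$, so it is nowhere dense. By (\ref{kras}), Lemma \ref{green} and Lemma \ref{thick}, we can arrange that
\begin{equation}\label{close}
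K_j\subset B_j,\qquad|w_j|\le\delta_j\ \text{ off }B_j,\qquad|w_j\circ\Phi_j-\iota_jw_*|\le\delta_j\ \text{ on }\R^n .
\end{equation}
The Hessian energies of $w_j$, $\zeta_j$ and $\sigma_{ij}$ are $O(r_j^{n-4})$, so we can also make their square roots summable. Steps 3 and 4 impose finitely many further smallness conditions at each stage. They are met by choosing first $r_j$, then $\epsilon_j$, and then an upper bound for $\sum_{l>j}\delta_l$.

Set
\[
w=\sum_jw_j,\qquad\zeta=\sum_j\zeta_j,\qquad\sigma_i=p+\sum_j(\sigma_{ij}-p).
\]
The series converge in $W^{2,2}_0(\Omega)$. The sets $K_j$ are disjoint, so $\sigma_i$ takes values in $\Sp^5$. Near any point of $\overline\Omega\setminus\overline\Gamma$, all but finitely many $\zeta_j$ and $\sigma_{ij}-p$ vanish, and all but finitely many $w_j$ are biharmonic with zero Dirichlet data. So the sums are smooth there. By Lemma \ref{thick}(ii), the oscillation of $\sigma_1$ in each $\mathcal U_j$ is at least $1$. This proves (i).

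Given $x\in\Omega$, let $j$ be the largest index with $x\in B_j$. Then (\ref{close}) gives $|w(x)-\iota_jw_*(\Phi_j^{-1}x)|\le c$. If there is no such index, then $|w(x)|\le c$. Hence $w$ is bounded, and
\begin{equation}\label{outside}
\rho(w)\le3c\qquad\text{outside }\bigcup_j\Phi_j(O').
\end{equation}

\step3 {\it The graph function.} Fix $j$, and identify $O'$ with $\Phi_j(O')$. On this set,
\[
\Delta^2w=\mu\iota_jh_r,\qquad\zeta=\zeta_*,\qquad\sigma_i=\sigma_{ij}.
\]
Near $\overline{O'}$, the tail $w_{>j}$ is biharmonic and bounded by $\sum_{l>j}\delta_l$. So our choices make $w$ as close as we like to $\iota_jw_*$ in any given $C^k(\overline{O'})$. Let $\eta=(\bar\eta,\alpha)$ be the polar coordinates of $w$ on $\overline{O'}$. Then $\eta$ is close to $(w_*,\alpha_j)$, and we require that $\theta_j=1$ near the values of $\alpha$.

In polar coordinates, let $V_j$ be $\chi_1(\bar Y)$ times the expression (\ref{V}) formed with $\eta$, $\zeta_*$, the left inverse $\pi(\bar Y)$ of Step 1, and
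\[
h=\Big(\frac{\partial w}{\partial\eta}\Big)^T\iota_jh_r,\qquad b_i=\frac{\omega\,t_i\tau(\sigma_{ij})}{\mu_0}.
\]
As the parameters become small, these $h$ and $b_i$ approach $(h_*,0)$ and $t_i\tau_{T_i}/\mu_0$ in $C^\infty$. So we can require $\|\theta_j(V_j-V_*)\|_{C^j}\le2^{-j}$. Then
\[
V=V_*+\sum_j\theta_j(\alpha)(V_j-V_*)
\]
is smooth, and it vanishes for $\rho\le4c$.

\step4 {\it The errors.} Outside $\bigcup_j\Phi_j(O')$, (\ref{outside}) shows that $V$ vanishes near $(w,\sigma)$. There $\zeta$ and $\Delta^2w$ vanish too. On $\Phi_j(O')$, we have $V=V_j$ near $(w,\sigma)$. Over $O'\setminus O$ the data $\zeta_*$, $h$ and $b_i$ vanish locally, and so does $V_j$. Over $O$ we have $\chi_1=1$, and Lemma \ref{graph} applies. This proves (ii).

It also shows that $\cA$, $\cB_i$ and $F$ are sums over $j$ of terms supported in $K_j$. In the coordinates given by $\Phi_j$, these terms are respectively
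\begin{equation}\label{errors}
(D\pi)^T\mathcal D_j,\qquad(1-\omega)t_i\tau(\sigma_{ij}),\qquad\mathcal D_j+(1-\omega)\sum_it_iQ(\sigma_{ij}).
\end{equation}
Here $D\pi$ is taken in the Cartesian coordinates of $\R^{m+1}$, and
\[
\mathcal D_j=\ip{\mu\iota_jh_r}{\nabla w}+Q(\zeta_*)+\omega\sum_it_iQ(\sigma_{ij}).
\]
By (\ref{balance}),
\[
\mathcal D_j=\ip{\mu\iota_jh_r}{\nabla w_{>j}}+\omega\sum_it_i\big(Q(\sigma_{ij})-F_{T_{i,r}}\big).
\]
Also $\tau_{T_{i,r}}$ and $F_{T_{i,r}}$ vanish wherever $\omega\ne1$. Now keep $r_j$ fixed, and let $\epsilon_j$ and $\sum_{l>j}\delta_l$ tend to zero. By Lemma \ref{thick}(iii), the terms (\ref{errors}), written in the original coordinates, tend to zero in $\cF$. So does the product of the first term with $w$. We require each of them to have norm $\|\cdot\|_j$ at most $2^{-j}$. Then the series converge in $\cF$, which proves (iii). \qed

\noindent{\bf Proof of Theorem \ref{main}.}\quad It remains to remove the errors $\cA$ and $\cB_i$.

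Near $\partial\Omega$ we have $\Delta^2e^{-1/d}=e^{-1/d}d^{-8}(1+O(d))$. Choose $Z^2\in C_c^\infty(\Omega)$ with $\Delta^2Z^2=1$ on the compact set where $\Delta^2e^{-1/d}$ vanishes. Put
\[
Z=(Z^1,Z^2)=(e^{-1/d},Z^2),\qquad\nu=(\nu^1,\nu^2)=\Delta^2Z .
\]
Then $\nu\ne0$ in $\Omega$ and $Q(Z)\in\cF$. Moreover, the product of $\nu^a/|\nu|^2$ with any element of $\cF$ vanishes to infinite order on $\partial\Omega$.

Apply Proposition \ref{global} to $-F-Q(Z)$, obtaining $y$, $v_i$ and $t_i'$. Put $\eta=(y,w):\Omega\to\R^l$. Append the maps $v_i$ and the numbers $t_i'$ to the lists $\sigma_i$ and $t_i$, and let $M$ now denote the new length. Regard $V$ as independent of the new variables. Replace $\cA$ by $(\Delta^2y,\cA)$, and put $\cB_i=t_i\tau(\sigma_i)$ for the new indices. Then $\cA$, $\cB_i$ and $\ip\cA\eta$ belong to $\cF$. Differentiating $\zeta=V(\eta,\sigma)$ and using Proposition \ref{global}, we obtain
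\begin{equation}\label{total}
Q(Z)+\ip\cA{\nabla\eta}+\sum_i\ip{\cB_i}{\nabla\sigma_i}
=Q(Z)+Q(\eta)+Q(\zeta)+\sum_it_iQ(\sigma_i)=0 .
\end{equation}

Denote the first $n+1$ coordinates of $Y\in\R^l$ by $(Y^0,\hat Y)$. On the open cone where $Y^0>0$ and $\hat Y/Y^0\in W(\Omega)$, the map $\pi(Y)=W^{-1}(\hat Y/Y^0)$ is a left inverse of $\eta$. Let $\chi_2\in C_c^\infty((\frac12,2))$ equal $1$ near $1$. For $a=1,2$, let $\widetilde V^a$ be $\chi_2(Y^0/\varrho(\pi(Y)))$ times the expression (\ref{V}) formed with $\eta$, $\pi$ and
\[
\zeta=Z^a,\qquad h=\frac{\nu^a\cA}{|\nu|^2},\qquad b_i=\frac{\nu^a\cB_i}{|\nu|^2}.
\]
Set $\widetilde V^a=0$ outside the cone.

These functions are smooth. Indeed, where $\chi_2\ne0$, the coordinate $Y^0$ is comparable to $d(\pi(Y))^2$, so $\widetilde V^a$ vanishes near the boundary points of the cone with $Y^0>0$. The coefficients $Z^a+\ip h\eta$, $h$ and $b_i$ vanish to infinite order on $\partial\Omega$, while each differentiation costs only a power of $1/Y^0$. Hence all derivatives of $\widetilde V^a$ tend to zero, locally uniformly, as $Y^0\to0$.

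By Lemma \ref{graph} and (\ref{total}), at the points $(\eta,\sigma)$ we have
\begin{equation}\label{final}
\widetilde V^a=Z^a,\qquad\sum_a\nu^a\nabla_Y\widetilde V^a=-\cA,\qquad\sum_a\nu^a\nabla_{S_i}\widetilde V^a=-\cB_i .
\end{equation}
Consider the embedding of $\R^l\times(\Sp^5)^M$ given by
\[
\Psi(Y,S)=\big(Y,\sqrt{t_1}S_1,\dots,\sqrt{t_M}S_M,V,\widetilde V^1,\widetilde V^2\big).
\]
The map $u_0=\Psi(\eta,\sigma)$ equals $(\eta,\sqrt{t_1}\sigma_1,\dots,\sqrt{t_M}\sigma_M,\zeta,Z)$. Pairing $\Delta^2u_0$ with the derivatives of $\Psi$ in $Y$ and in $S_i$ gives, by (\ref{final}),
\begin{align*}
\Delta^2\eta+\Delta^2\zeta\,\nabla_YV+\sum_a\nu^a\nabla_Y\widetilde V^a&=\cA-\cA=0,\\
t_i\tau(\sigma_i)+\Delta^2\zeta\,\nabla_{S_i}V+\sum_a\nu^a\nabla_{S_i}\widetilde V^a&=\cB_i-\cB_i=0 .
\end{align*}
So $\Delta^2u_0$ is normal to the image of $\Psi$.

Finally we make the target compact. Choose a smooth nonincreasing function $\phi$ on $[0,\infty)$ which equals $1$ on $[0,\sup|\eta|+1]$ and has exactly one zero, which is simple. Put
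\[
N=\big\{(\Psi(Y,S),t):\ t^2=\phi(|Y|)\big\},\qquad u=(u_0,1),\qquad q=(\Psi(0,p,\dots,p),1).
\]
Then $N$ is a compact smooth submanifold diffeomorphic to $\Sp^l\times(\Sp^5)^M$. Near the image of $u$ it coincides with the image of $(\Psi,1)$. Hence $\Delta^2u\perp T_uN$ in $\Omega$, which is (i).

The components of $u-q$ are $y$, $w$, $\sqrt{t_i}(\sigma_i-p)$, $\zeta$, $Z$ and $0$. By Lemma \ref{thick} and Propositions \ref{global} and \ref{many}, they lie in $W^{2,2}_0(\Omega)$ and are smooth on $\overline\Omega\setminus\overline\Gamma$. The component $\sqrt{t_1}\sigma_1$ has oscillation at least $\sqrt{t_1}$ in every neighborhood of every point of $\overline\Gamma$. This proves (ii) and (iii). \qed

\end{document}
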